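\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Omega results for the hyperbolic circle problem at CM points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent Let $\Gamma\subset\PSL_2(\RR)$ be a cofinite Fuchsian group, let $z$ be a
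point of the upper half-plane $\HH$, and let $\rho$ be the hyperbolic distance. Put
\[
N(X)=\#\{\gamma\in\Gamma:\ 2\cosh\rho(z,\gamma z)\le X\}.
\]
Let $u_j$ run over an orthonormal basis of Laplace eigenfunctions for the discrete
spectrum of $\Gamma\backslash\HH$, with eigenvalues $\frac14+t_j^2$. When
$X=2\cosh s$, the Selberg transform of the disc of radius $s$ is
\[
g_X(t)=2\sqrt2\int_{-s}^{s}(\cosh s-\cosh v)^{\frac12}e^{itv}\,dv .
\]
The hyperbolic circle problem concerns the remainder $\Delta(X)$ in
\[
N(X)=\sum_{\frac14+t_j^2\le\frac14}g_X(t_j)|u_j(z)|^2+\Delta(X).
\]
For the modular group the main term is $3(X-2)$. Selberg proved that
$\Delta(X)\ll X^{\frac23}$ (see \cite[Chapter 12]{Iw}), and the exponent is conjectured
to be $\frac12+\epsilon$. For recent progress on upper bounds, with the orbit of one point
counted in discs around another, see \cite{CCLR, CD}.

In the other direction R. Phillips and Z. Rudnick \cite{PR} proved in 1994 that, if
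$\Gamma$ is cocompact or of finite index in $\PSL_2(\ZZ)$, then for every $\delta>0$
\[
\Delta(X)=\Omega_-\big(X^{\frac12}(\log_2X)^{\frac14-\delta}\big).
\]
We abbreviate $\log\log$ to $\log_2$ and $\log\log\log$ to $\log_3$, and
$f=\Omega_-(g)$ stands for $\liminf_{X\to\infty}f(X)/g(X)<0$. Implied constants may
depend on $\Gamma$ and $z$. D. Chatzakos \cite{Ch} later obtained omega results of size
$X^{\frac12}$ for two distinct nearby points. As far as we know, the bound of Phillips and
Rudnick has not been improved for any group or any point. Here we remove the $\delta$, and
show that for arithmetic groups even $X^{\frac12}(\log_2X)^{\frac14}$ is exceeded by an
unbounded factor when $z$ is a CM point. For subgroups of the modular group this means
that $z$ is an imaginary quadratic number.

\begin{theorem}\label{t1}
Let $\Gamma$ have finite index in $\PSL_2(\ZZ)$. For every $z\in\HH$,
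\begin{equation}\label{all}
\Delta(X)=\Omega_-\big(X^{\frac12}(\log_2X)^{\frac14}\big).
\end{equation}
If $z$ is a CM point then
\begin{equation}\label{cm}
\Delta(X)=\Omega_-\big(X^{\frac12}(\log_2X)^{\frac14}(\log_3X)^{\frac13}\big).
\end{equation}
In particular, with $r(n)=\#\{(a,b)\in\ZZ^2:a^2+b^2=n\}$,
\begin{equation}\label{rr}
\sum_{n\le x}r(n)r(n+1)-8x
=\Omega_-\big(x^{\frac12}(\log_2x)^{\frac14}(\log_3x)^{\frac13}\big).
\end{equation}
\end{theorem}

The group need not be a congruence subgroup, and there is no restriction on the
discriminant or the class number of $z$.

The same results hold on compact surfaces. For an arithmetic group $\Gamma$, defined over
any totally real field, we call $z$ a CM point if it is fixed by a non-trivial element of
the commensurator of $\Gamma$ in $\PSL_2(\RR)$.

\begin{theorem}\label{t2}
Let $\Gamma$ be cocompact. Then \eqref{all} holds for every $z\in\HH$. If $\Gamma$ is
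arithmetic and $z$ is a CM point then \eqref{cm} holds.
\end{theorem}

To explain the proofs, write $w_j=|u_j(z)|^2$. Apart from smoothing and the continuous
spectrum, $\Delta(X)/\sqrt X$ behaves like
\[
-2\sqrt\pi\sum_j w_jt_j^{-\frac32}\cos\Big(t_j\log X+\frac\pi4\Big).
\]
We have no information on linear relations among the $t_j$, but the coefficients are
non-negative. For the Euclidean circle and divisor problems, J.L. Hafner \cite{Ha} took
advantage of unusually large coefficients in series of this kind. K. Soundararajan
\cite{So} showed how positivity prevents the remaining terms from cancelling the selected
ones, and identified the sum $S(M)$ of the $M$ largest coefficients as the natural target.
Y. Lamzouri \cite{La} reached that target, with the sign, by averaging against a Gamma
distribution. Our Lemma \ref{l3} is a form of his theorem. In the present problem it allows
$M\asymp\log_2X$, and since $w_j$ has average size $\asymp1$ this leads to \eqref{all}.

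To go further one must show that the $w_j$ are unevenly distributed. They are not values of
a multiplicative function, and we cannot say which of them are large. However, a lower bound
for $S(M)$ along a sequence of $M$ follows from a lower bound for a single moment of the
$w_j$, that of order $\frac43$. At CM points we prove that
\begin{equation}\label{moment}
\sum_{1\le t_j\le T}\frac{|u_j(z)|^{\frac83}}{t_j^2}\gg(\log T)^{\frac{13}9},
\end{equation}
whereas bounded $w_j$ would give only $\log T$. The source of the gain is that a CM point
is fixed by many Hecke correspondences, as in the work of H. Iwaniec and P. Sarnak \cite{IS}
and of D. Mili\'cevi\'c \cite{Mi} on large values of eigenfunctions. We turn this into
\eqref{moment} by H\"older's inequality with a short Dirichlet polynomial, in the manner of
Rudnick and Soundararajan \cite{RS}.

We expect \eqref{cm} to be sharp. For the modular group and $z=i$, Waldspurger's formula
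makes $w_j$ proportional to
$L(\frac12,u_j)L(\frac12,u_j\otimes\chi_{-4})/L(1,\mathrm{sym}^2u_j)$ (see \cite{CCLR}).
The conjectures of J.P. Keating and N.C. Snaith \cite{KS} then suggest that $w_j^k$ has
average order $(\log t_j)^{k(k-1)}$, which matches \eqref{moment} at $k=\frac43$. With this
input, the random model used in \cite{So, La} predicts that the function in \eqref{cm} is the
maximal order of $\Delta(X)$. This is only a heuristic, and we prove no upper bound here.

\section{The key lemmas}

\noindent Let $\nu$ be a positive measure on $(0,\infty)$ of finite total mass $\|\nu\|$,
and put
\[
\Phi(s)=\int_0^\infty\cos\Big(ts+\frac\pi4\Big)\,d\nu(t).
\]
For discrete $\nu$ the next lemma is, up to constants, a case of
\cite[Theorem 1.2]{La}. We give a proof because our measures may have a continuous part.

\begin{lemma}\label{l3}
Suppose that $\nu\ge\sum_{m=1}^Mf_m\delta_{\tau_m}$, where $f_m\ge0$ and the $\tau_m$ need
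not be distinct. Then for every $Y\ge2$
\[
\max_{Y\le s\le Y^3}\Phi(s)\ge\frac16\sum_{m=1}^Mf_m-O\big(2^MY^{-\frac14}\|\nu\|\big),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
For a bounded function $G(s)$ define the average
\[
\langle G\rangle=\frac1{\Gamma(\frac14)}\int_0^\infty G(Y^2x)\,x^{-\frac34}e^{-x}\,dx .
\]
For real $\xi$ the number $\langle e^{i\xi s}\rangle=(1-i\xi Y^2)^{-\frac14}$ has argument
between $-\frac\pi8$ and $\frac\pi8$. Call $G$ admissible if it is a finite combination of
the functions $e^{i\xi s}$ with non-negative coefficients. As $\cos\frac{3\pi}8>\frac13$,
every admissible $G$ satisfies
\begin{equation}\label{sector}
\Re\big(e^{i\pi/4}\langle G\rangle\big)\ge\tfrac13\Re\langle G\rangle\ge0 .
\end{equation}

Let $W(s)=\prod_{m=1}^M(1+\cos\tau_ms)$, and let $W_m$ be this product with the $m$-th
factor omitted. Then $0\le W\le2^M$, and $\langle W\rangle\ge1$ because $W-1$ is admissible.
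Applying \eqref{sector} to $e^{its}W(s)$ and integrating against $\nu$, we get
\[
\langle\Phi W\rangle\ge\frac13\sum_{m=1}^Mf_m\,\langle W\cos\tau_ms\rangle .
\]
Now
\[
W\cos\tau_ms=\tfrac12W+\tfrac12(\cos\tau_ms+\cos2\tau_ms)W_m ,
\]
and the last term is admissible. Hence
$\langle\Phi W\rangle\ge\frac16\langle W\rangle\sum_mf_m$.

Let $A$ be the maximum of $\Phi$ on $[Y,Y^3]$. Outside this interval
$\Phi\le A+2\|\nu\|$, and the complement of the interval has weight $O(Y^{-\frac14})$ in
our average. So
\[
\langle\Phi W\rangle\le A\langle W\rangle+O\big(2^MY^{-\frac14}\|\nu\|\big).
\]
Compare the two bounds and divide by $\langle W\rangle\ge1$.
\end{proof}

The second lemma constructs the Dirichlet polynomial needed for \eqref{moment}. Let $F$ be a
number field, write $|\n|$ for the norm of an ideal, and let $\PP$ be a set of prime ideals
with
\begin{equation}\label{half}
\sum_{\p\in\PP,\ |\p|\le y}\frac1{|\p|}=\frac12\log_2y+O(1).
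\end{equation}
Take symbols $\T_\n$, indexed by the ideals composed of primes in $\PP$, which multiply by
the Hecke relations
\begin{equation}\label{hecke}
\T_\m\T_\n=\sum_{\mathfrak d\mid(\m,\n)}\T_{\m\n\mathfrak d^{-2}} .
\end{equation}
Suppose that to each $\p\in\PP$ is attached an element $c_\p$ of a fixed finite abelian group
$C$. For squarefree $\n$, let $R(\n)$ be the number of choices of signs for which
$\prod_{\p\mid\n}c_\p^{\pm1}=1$.

\begin{lemma}\label{l4}
Let $Q$ be large. Put $\alpha(\n)=(\frac23)^{\omega(\n)}|\n|^{-\frac12}$ if $\n$ is a product
of $\omega(\n)$ distinct primes of $\PP$ and $|\n|\le Q$, and $\alpha(\n)=0$ otherwise. Write
\[
B=\sum_\n\alpha(\n)\T_\n,\qquad B^4=\sum_{|\n|\le Q^4}\beta(\n)\T_\n .
\]
Then $\beta(\n)\ge0$, $\sum_\n\beta(\n)\ll Q^8$, and
\[
\sum_\n\frac{\alpha(\n)R(\n)}{|\n|^{\frac12}}\gg(\log Q)^{\frac23},
\qquad
\sum_\n\frac{\beta(\n^2)}{|\n|}\ll(\log Q)^{\frac43}.
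\]
The implied constants depend only on $F$, $\PP$ and $|C|$.
\end{lemma}

\begin{proof}
That $\beta\ge0$ is clear from \eqref{hecke}. The divisor function $d(\n)$ satisfies the
relations \eqref{hecke}, so
$\sum\beta(\n)\le\sum\beta(\n)d(\n)=(\sum\alpha(\n)d(\n))^4\ll Q^8$.

Let $y=Q^\eta$ with $\eta>0$ small and fixed. Let $\mathfrak q$ be the product of the
$\p\in\PP$ with $|\p|\le y$, and put $\Pi=\prod_{\p\mid\mathfrak q}(1+\frac4{3|\p|})$. By
\eqref{half}, $\Pi\asymp(\log y)^{\frac23}$. Orthogonality of the characters $\chi$ of $C$
gives
\[
\sum_{\n\mid\mathfrak q}\Big(\frac23\Big)^{\omega(\n)}\frac{R(\n)}{|\n|}
=\frac1{|C|}\sum_\chi\prod_{\p\mid\mathfrak q}\Big(1+\frac{4\Re\chi(c_\p)}{3|\p|}\Big)
\ge\frac\Pi{|C|},
\]
since every factor is positive. As $R(\n)\le2^{\omega(\n)}$, the terms with $|\n|>Q$
contribute at most
\[
\sum_{\n\mid\mathfrak q}\Big(\frac43\Big)^{\omega(\n)}\frac{\log|\n|}{|\n|\log Q}
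\le\frac\Pi{\log Q}\sum_{\p\mid\mathfrak q}\frac{4\log|\p|}{3|\p|}\ll\eta\,\Pi .
\]
This is below $\Pi/(2|C|)$ if $\eta$ is small enough, which proves the lower bound.

Let $\mathcal L$ be the linear functional that sends $\T_\n$ to $|\n|^{-\frac12}$ when $\n$
is a square, and to $0$ otherwise. The last sum in the lemma is $\mathcal L(B^4)$. By
\eqref{hecke}, enlarging the coefficients of $B$ can only enlarge $\mathcal L(B^4)$. Also
$\mathcal L$ is multiplicative across distinct primes. Therefore
\[
\mathcal L(B^4)\le\prod_{\p\in\PP,\ |\p|\le Q}
\mathcal L\Big(\Big(1+\frac{2\T_\p}{3|\p|^{1/2}}\Big)^4\Big).
\]
The functional vanishes on odd powers of $\T_\p$, while $\T_\p^2=1+\T_{\p^2}$ and
$\T_\p^4=2+3\T_{\p^2}+\T_{\p^4}$. Each factor is thus $1+\frac8{3|\p|}+O(|\p|^{-2})$, and
\eqref{half} gives the upper bound.
\end{proof}

\section{Proof of Theorem \ref{t1}}

\noindent For any cofinite $\Gamma$, with Eisenstein series $E_{\mathfrak a}$ at its cusps,
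define a measure on $(0,\infty)$ by
\[
\mu=\sum_{t_j>0}|u_j(z)|^2\delta_{t_j}
+\frac1{2\pi}\sum_{\mathfrak a}|E_{\mathfrak a}(z,\tfrac12+it)|^2\,dt .
\]
It does not depend on the choice of basis. By \cite[Proposition 7.2]{Iw},
\begin{equation}\label{weyl}
\mu((0,T])\ll T^2\qquad(T\ge1).
\end{equation}

\begin{proposition}\label{p5}
Let $\Gamma$ be cofinite and let $\theta\ge0$. Suppose that
$\mu\ge c\sum_jw_j\delta_{t_j}$ for some $c>0$ and some sequences $t_j\ge1$, $w_j\ge0$ such
that, for all large $T$,
\[
\#\{j:t_j\le T\}\ll T^2
\qquad\text{and}\qquad
\sum_{t_j\le T}w_j^{\frac43}t_j^{-2}\gg(\log T)^{1+\theta}.
\]
Then $\Delta(X)=\Omega_-\big(X^{\frac12}(\log_2X)^{\frac14}(\log_3X)^{\frac{3\theta}4}\big)$.
\end{proposition}

We postpone the proof to the end of this section, and first deduce Theorem \ref{t1}. From
now on let the $u_j$ be orthonormal Hecke eigenfunctions for the full modular group, and put
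$w_j=|u_j(z)|^2$. If $\Gamma$ has index $I$ in $\PSL_2(\ZZ)$, the functions $u_j/\sqrt I$
are orthonormal on $\Gamma\backslash\HH$. The measure attached to $\Gamma$ therefore
satisfies $\mu\ge I^{-1}\sum_{t_j\ge1}w_j\delta_{t_j}$. The counting hypothesis follows from
Weyl's law. So it is enough to verify the moment hypothesis, with $\theta=0$ for all $z$ and
with $\theta=\frac49$ for CM points.

Let $T$ be large. Fix a smooth function $\phi\ge0$, not identically zero and supported in
$[0,\frac14]$. Let $k_0(\rho)$ be the multiple of $\phi(T^2\sinh^2\frac\rho2)$ that has
integral $1$ over $\HH$. Its Selberg transform $h_0$ is real and at most $1$ in absolute
value on the spectrum. The Laplacian of $k_0$ has $L^1$ norm $O(T^2)$, so
$(\frac14+t^2)h_0(t)\ll T^2$ for real $t$. The convolution $k=k_0*k_0$ and its transform
$h=h_0^2$ thus satisfy
\begin{equation}\label{kh}
0\le k(\rho)\le k(0)\asymp T^2,\qquad k(\rho)=0\ \text{ for }\rho>\frac2T,\qquad
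0\le h(t)\ll\min\Big(1,\frac{T^4}{|t|^4}\Big).
\end{equation}
We use the notation
\[
\sumstar_jx_j=\sum_{1\le t_j\le T^2}h(t_j)x_j .
\]

Let $\mathcal M_n$ be the set of integer matrices of determinant $n$, taken modulo $\pm1$.
Let $\T_n$ be the corresponding Hecke operator, normalized by the factor $n^{-\frac12}$ so
that \eqref{hecke} holds. Its eigenvalues $\lambda_j(n)$ on $u_j$ and $\lambda_t(n)$ on
$E(\cdot,\frac12+it)$ are real and $O(n)$. Applying $\T_n$ to the pre-trace formula
\cite[Theorem 7.4]{Iw} gives, for $\zeta\in\HH$,
\begin{equation}\label{pre}
\sum_jh(t_j)\lambda_j(n)|u_j(\zeta)|^2
+\frac1{4\pi}\int_{-\infty}^\infty h(t)\lambda_t(n)|E(\zeta,\tfrac12+it)|^2\,dt
=\frac1{\sqrt n}\sum_{\gamma\in\mathcal M_n}k(\rho(\zeta,\gamma\zeta)).
\end{equation}

Suppose that $z$ is a CM point, and let $\mathcal O$ be the ring of multipliers of the
lattice $\ZZ+\ZZ z$. Let $\PP$ consist of the primes that do not divide the discriminant of
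$\mathcal O$ and that split in $\mathbb Q(z)$, so that \eqref{half} holds. For $p\in\PP$ write
$p\mathcal O=\mathfrak P\overline{\mathfrak P}$, and let $c_p$ be the class of $\mathfrak P$
in $C=\mathrm{Pic}(\mathcal O)$. Take $B$ from Lemma \ref{l4} with $Q=T^{\frac1{20}}$, and let
$B_j=\sum_n\alpha(n)\lambda_j(n)$ be its eigenvalue on $u_j$.

We first bound $\sum^*w_jB_j$ from below. If $n$ is a squarefree product of primes in $\PP$,
then $R(n)$ is the number of principal ideals of $\mathcal O$ of norm $n$. Multiplication by a
generator of such an ideal acts on $\ZZ+\ZZ z$ through an element of $\mathcal M_n$ fixing
$z$, and different ideals give different elements. Since $k\ge0$, the right side of
\eqref{pre} at $\zeta=z$ is at least $k(0)R(n)/\sqrt n$. On the left, the discrete terms not
included in $\sum^*$ contribute $O(n)$, by \eqref{weyl} and \eqref{kh}. M. Young \cite{Yo}
proved that $E(z,\frac12+it)\ll(1+|t|)^{\frac38+\epsilon}$ for fixed $z$, so the integral is
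$O(nT^{\frac95})$. Thus
\begin{equation}\label{first}
\sumstar_jw_j\lambda_j(n)\ge k(0)\frac{R(n)}{\sqrt n}-O\big(nT^{\frac95}\big).
\end{equation}
Multiply by $\alpha(n)$ and sum over $n$. The errors total
$O(Q^2T^{\frac95})=O(T^{\frac{19}{10}})$, and Lemma \ref{l4} gives
\begin{equation}\label{lower}
\sumstar_jw_jB_j\gg T^2(\log T)^{\frac23}.
\end{equation}

Next we bound $\sum^*B_j^4$ from above. Let $\mathcal F$ be the set of $\zeta=x+iy$ in the
standard fundamental domain with $y\le T^2$. A cusp form $u_j$ has mean zero in $x$, so
\[
\tfrac14+t_j^2\ge\int_{T^2}^\infty\!\int_0^1|\partial_xu_j|^2\,dx\,dy
\ge4\pi^2T^4\int_{T^2}^\infty\!\int_0^1|u_j|^2\,\frac{dx\,dy}{y^2}.
\]
Hence each $u_j$ occurring in $\sum^*$ has at least half of its $L^2$ mass in $\mathcal F$.

We claim that for $n\le T$
\begin{equation}\label{trace}
\sum_{\gamma\in\mathcal M_n}\int_{\mathcal F}k(\rho(\zeta,\gamma\zeta))\,\frac{dx\,dy}{y^2}
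\ll T^2\,\mathbf 1_{n=\square}+n^2T\log T .
\end{equation}
A scalar matrix occurs only when $n$ is a square, and accounts for the first term. Let
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be non-scalar, and suppose
that $\rho(\zeta,\gamma\zeta)\le2/T$ with $\zeta\in\mathcal F$. Put
$\varepsilon=4\sqrt n/T<1$. From the formulae
\[
\sinh\frac{\rho(\zeta,\gamma\zeta)}2=\frac{|c\zeta^2+(d-a)\zeta-b|}{2y\sqrt n},
\qquad\Im\gamma\zeta=\frac{ny}{|c\zeta+d|^2}
\]
we get
\[
|c\zeta^2+(d-a)\zeta-b|\le\varepsilon y,\qquad|2cx+d-a|\le\varepsilon,\qquad
|c\zeta+d|^2\le2n ,
\]
the second inequality coming from the imaginary part of the first. If $c=0$ then $a=d$ and
$0<|b|\le\varepsilon y$. These matrices contribute
$\ll T^2\int_{1/2}^{T^2}\varepsilon y^{-1}dy\ll\varepsilon T^2\log T$. If $c\ne0$ then $a$,
$c$ and $d$ are $O(\sqrt n)$ and determine $b$. For each such matrix, $x$ is confined to an
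interval of length at most $\varepsilon$. These matrices contribute
$O(n^{\frac32}\varepsilon T^2)$, and \eqref{trace} follows.

Multiply \eqref{pre} by $\beta(n)$ and sum over $n\le Q^4$. The Hecke eigenvalues on the left
are replaced by the eigenvalues of $B^4$, which are non-negative. We may therefore integrate
over $\mathcal F$ and keep only the terms belonging to $\sum^*$. By \eqref{trace} and
Lemma \ref{l4},
\begin{equation}\label{upper}
\sumstar_jB_j^4\ll T^2\sum_n\frac{\beta(n^2)}n+Q^{16}T\log T\ll T^2(\log T)^{\frac43}.
\end{equation}

H\"older's inequality with \eqref{lower} and \eqref{upper} now yields
\begin{equation}\label{holder}
\sumstar_jw_j^{\frac43}
\ge\Big(\sumstar_jw_jB_j\Big)^{\frac43}\Big(\sumstar_jB_j^4\Big)^{-\frac13}
\gg T^2(\log T)^{\frac49}.
\end{equation}
Divide by $T^3$ and integrate over $T$ from a large constant to $\sqrt V$. Since
$\int_0^\infty\min(1,T^4/t^4)T^{-3}dT=t^{-2}$, we obtain
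\[
\sum_{1\le t_j\le V}w_j^{\frac43}t_j^{-2}\gg(\log V)^{\frac{13}9}
\]
for all large $V$. This is \eqref{moment}, and Proposition \ref{p5} gives \eqref{cm}.

For arbitrary $z$ take $B=1$. The case $n=1$ of \eqref{first} uses only the identity matrix,
and shows that $\sum^*w_j\gg T^2$. Weyl's law gives $\sum^*1\ll T^2$. Hence
$\sum^*w_j^{4/3}\gg T^2$, and \eqref{all} follows in the same way.

For \eqref{rr}, take $z=i$ and let $\Gamma$ be the subgroup of index $3$ defined by
$a\equiv d$, $b\equiv c\pmod 2$. It is conjugate to $\Gamma_0(2)$ and has no eigenvalue in
$(0,\frac14]$ (see \cite[Chapter 11]{Iw}), so its main term is $X-2$. The substitution
$(x_1,x_2,x_3,x_4)=\frac12(a+d,b-c,a-d,b+c)$ matches its matrices with the integer solutions
of $x_1^2+x_2^2=x_3^2+x_4^2+1$. Moreover
\[
2\cosh\rho(i,\gamma i)=a^2+b^2+c^2+d^2=4(x_3^2+x_4^2)+2 .
\]
Therefore $\sum_{0\le n\le x}r(n)r(n+1)=2N(4x+2)=8x+2\Delta(4x+2)$, and \eqref{rr} follows
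from \eqref{cm}.

\begin{proof}[Proof of Proposition \ref{p5}]
We begin with a smoothed spectral expansion of the type used in \cite{PR}. Fix a smooth even
function $\psi\ge0$, supported in $[-1,1]$ and of integral $1$, such that
$\widehat\psi(t)=\int\psi(y)e^{ity}dy$ is non-negative. Note that $\widehat\psi(t)\ge\frac12$
for $|t|\le1$. For $T\ge1$ and $s\ge4$ put $\psi_T(y)=T\psi(Ty)$ and
\[
D(s)=\int\psi_T(y)\,e^{-(s+y)/2}\,\Delta(2\cosh(s+y))\,dy .
\]
We shall show that
\begin{equation}\label{explicit}
D(s)=-2\sqrt\pi\int_{[1,\infty)}t^{-\frac32}\,\widehat\psi\Big(\frac tT\Big)
\cos\Big(ts+\frac\pi4\Big)\,d\mu(t)+O(1+T^3e^{-s}).
\end{equation}
The smoothed counting kernel is smooth and compactly supported, so the pre-trace formula
applies. The eigenvalues up to $\frac14$ cancel against the main term, leaving
\[
D(s)=\int_0^\infty H(t)\,d\mu(t),\qquad
H(t)=\int\psi_T(y)\,e^{-(s+y)/2}g_{2\cosh(s+y)}(t)\,dy .
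\]

Let $q(x)=(1-e^{-x})^{\frac12}$ for $x>0$ and $q(x)=0$ for $x\le0$, and put $q_1=1-q$. Then
\[
e^{-s/2}g_{2\cosh s}(t)=2\int q(s-v)q(s+v)e^{itv}\,dv ,
\]
and
\[
q(s-v)q(s+v)=\big(q(s-v)+q(s+v)-1\big)+q_1(s-v)q_1(s+v).
\]
Integration by parts shows that the first term on the right has Fourier transform
$2t^{-1}\Im(J(t)e^{its})$, where
\[
J(t)=\int_0^\infty q'(x)e^{-itx}\,dx=\frac{\sqrt\pi}2\,\frac{\Gamma(1+it)}{\Gamma(\frac32+it)}.
\]
After smoothing in $s$, the second term becomes the even function
\[
v\longmapsto\int\psi_T(y+v)\,q_1(s+y)\,q_1(s+y+2v)\,dy .
\]
For $v\ge-1$ the argument of the last factor is at least $s+v-1\ge2$. In that range $q_1(x)$
and its derivatives are $O(e^{-x})$. So this function of $v$ and its first three derivatives
are $O(T^3e^{-s-|v|})$. It follows that
\[
H(t)=\frac4t\Im\big(J(t)e^{its}\big)\,\widehat\psi\Big(\frac tT\Big)
+O\Big(\frac{T^3e^{-s}}{(1+t)^3}\Big).
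\]
By \eqref{weyl} the error term contributes $O(T^3e^{-s})$ to $D(s)$.

Consider the main term. The finitely many atoms of $\mu$ in $(0,1)$ contribute $O(1)$. So
does the continuous part of $\mu$ on $(0,1)$, because its density is smooth on $[0,1]$,
$J(t)\widehat\psi(t/T)=1+O(t)$ there, and $\int_0^1t^{-1}\sin(ts)\,dt\ll1$. For $t\ge1$
Stirling's formula gives
\[
\frac4t\Im\big(J(t)e^{its}\big)=-2\sqrt\pi\,t^{-\frac32}\cos\Big(ts+\frac\pi4\Big)
+O\big(t^{-\frac52}\big),
\]
and $\int_1^\infty t^{-\frac52}d\mu\ll1$ by \eqref{weyl}. This proves \eqref{explicit}.

Now let $T$ be large and $M_0=\lceil\log T\rceil$. List the numbers $w_jt_j^{-\frac32}$ with
$t_j\le T$ as $a_1\ge a_2\ge\cdots$, continuing the list with zeros, and put
$S(M)=a_1+\dots+a_M$. We claim that there is a constant $\eta>0$, independent of $T$, such
that
\begin{equation}\label{SM}
S(M)\ge\eta\,M^{\frac14}(\log M)^{\frac{3\theta}4}\qquad\text{for some }M\ge M_0 .
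\end{equation}
Suppose that \eqref{SM} fails. We have $a_m\le S(m)/m$, and only $O(T^2)$ of the $a_m$ are
non-zero. Hence
\[
\sum_{t_j\le T}w_j^{\frac43}t_j^{-2}=\sum_ma_m^{\frac43}
\le S(M_0)^{\frac43}+\eta^{\frac43}\sum_{M_0<m\le T^3}\frac{(\log m)^\theta}m
\ll\eta^{\frac43}(\log T)^{1+\theta}.
\]
For small $\eta$ this contradicts the hypothesis, and the claim follows.

Take $M$ as in \eqref{SM}, so that $T\le e^M$. We apply Lemma \ref{l3} with $Y=e^{8M}$ to the
measure $d\nu=t^{-\frac32}\widehat\psi(t/T)\,d\mu$ on $[1,\infty)$, taking $f_m=\frac12ca_m$.
By \eqref{weyl}, $\|\nu\|\ll T^{\frac12}\le e^{M/2}$. The error terms in Lemma \ref{l3} and in
\eqref{explicit} are therefore bounded. We find $s\in[e^{8M},e^{24M}]$ with
\[
-D(s)\gg M^{\frac14}(\log M)^{\frac{3\theta}4}.
\]
As $\psi_T$ is a probability density, the same lower bound holds for
$-e^{-s'/2}\Delta(2\cosh s')$ at some $s'$ with $|s'-s|\le1$. For $X=2\cosh s'$ we have
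$e^{s'}\asymp X$ and $\log_2X\asymp M$. Finally $M\ge\log T$, so $X\to\infty$ with $T$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

\noindent We keep the functions $k$ and $h$ of \eqref{kh} and the notation $\sum^*$. For any
cocompact $\Gamma$ and any $z$, the identity term in the pre-trace formula gives
$\sum^*|u_j(z)|^2\ge k(0)-O(1)$. Weyl's law gives $\sum^*1\ll T^2$. Then \eqref{all} follows
from H\"older's inequality and Proposition \ref{p5}, as in \S3.

Suppose now that $\Gamma$ is arithmetic. It arises from a quaternion division algebra
$\mathcal A$ over a totally real field $F$, split at exactly one real place. Let $G$ be the
projective multiplicative group of $\mathcal A$. Let $G(F)^+\subset\PSL_2(\RR)$ consist of the
elements of $G(F)=\mathcal A^\times/F^\times$ whose reduced norm is positive at the split
place. After conjugation, $G(F)^+$ is the commensurator of $\Gamma$ (see \cite{Bo}), and in
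particular it contains $\Gamma$.

Let $\Af$ denote the finite adeles of $F$. The group $\Gamma$ is finitely generated, and is
commensurable with the image of the norm one group of an order. It therefore lies in a compact
open subgroup $U=\prod_\p U_\p$ of $G(\Af)$, with $U_\p=\PGL_2(\mathcal O_\p)$ for $\p$ outside
a finite set $\Sigma$. It has finite index in $G(F)^+\cap U$. The space
\[
\mathcal X=G(F)^+\backslash\big(\HH\times G(\Af)/U\big)
\]
is a finite disjoint union of compact quotients $\Gamma_g\backslash\HH$, where
$\Gamma_g=G(F)^+\cap gUg^{-1}$. We fix representatives $g$ for the components, one of them
being $g=1$.

For $\n$ prime to $\Sigma$, define $U(\n)$ by replacing $U_\p$, for each $\p\mid\n$, with the
image in $\PGL_2(F_\p)$ of the integral matrices whose determinant generates
$\n\mathcal O_\p$. This set is a union of $O(|\n|^{\frac32})$ cosets of $U$. The Hecke
operators
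\[
\T_\n f(\zeta,g)=|\n|^{-\frac12}\sum_{x\in U(\n)/U}f(\zeta,gx)
\]
are self-adjoint on $L^2(\mathcal X)$, commute with the Laplacian, and satisfy \eqref{hecke}.
Let $u_j$ be an orthonormal basis of joint eigenfunctions, with eigenvalues
$\lambda_j(\n)\ll|\n|$, and put $w_j=|u_j(z,1)|^2$. The measure $\mu$ attached to $\Gamma_1$ is
$\sum_{t_j>0}w_j\delta_{t_j}$, and as in \S3 the measure attached to $\Gamma$ dominates a
positive multiple of it. The analogue of \eqref{pre} is
\begin{equation}\label{pre2}
\sum_jh(t_j)\lambda_j(\n)|u_j(\zeta,g)|^2
=|\n|^{-\frac12}\sum_{\gamma\in G(F)^+\cap\,gU(\n)g^{-1}}k(\rho(\zeta,\gamma\zeta)).
\end{equation}
We need the counterparts of \eqref{first} and \eqref{trace}.

A non-trivial element of $G(F)^+$ fixing the CM point $z$ generates a quadratic extension
$L\subset\mathcal A$ of $F$. Let $Z\subset G$ be the torus with $Z(F)=L^\times/F^\times$. The
group $Z(F)$ lies in $G(F)^+$ and fixes $z$. The abelian group
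\[
C=Z(\Af)/Z(F)\big(Z(\Af)\cap U\big)
\]
is a quotient of a ray class group of $L$, and so is finite. Enlarge $\Sigma$ so that the
integers of $L$ lie in $M_2(\mathcal O_\p)$ for all $\p\notin\Sigma$. Let $\PP$ be the set of
$\p\notin\Sigma$ that split in $L$; it satisfies \eqref{half}.

For $\p\in\PP$ with uniformizer $\varpi$, let $x_\p\in Z(F_\p)$ be the image of
$(\varpi,1)\in F_\p\times F_\p=L\otimes F_\p$, and let $c_\p$ be its class in $C$. The inverse
of $x_\p$ is the image of $(1,\varpi)$, so both $x_\p$ and $x_\p^{-1}$ lie in $U(\p)$. Let $\n$
be a squarefree product of primes in $\PP$. For each choice of signs counted by $R(\n)$, the
coset $(\prod_{\p\mid\n}x_\p^{\pm1})U\subset U(\n)$ contains an element of $Z(F)$. These cosets
are distinct, since $x_\p^2\notin U_\p$. Keeping only these terms on the right of \eqref{pre2}
at $(z,1)$, we obtain
\begin{equation}\label{first2}
\sumstar_jw_j\lambda_j(\n)\ge k(0)\frac{R(\n)}{|\n|^{1/2}}-O(|\n|).
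\end{equation}

For the counterpart of \eqref{trace}, let $|\n|\le T$, and let $\gamma\ne1$ occur in
\eqref{pre2}. Consider
\[
\tau=\frac{\mathrm{tr}(\gamma)^2}{\mathrm{nr}(\gamma)}-4\in F,
\]
where $\mathrm{tr}$ and $\mathrm{nr}$ are the reduced trace and norm of a lift of $\gamma$ to
$\mathcal A^\times$. We have $\tau\ne0$, because $\mathcal A$ has no non-zero nilpotent
elements. At a prime not dividing $\n$ the element $\gamma$ lies in a compact group, so the
ratio of its eigenvalues is a unit and $\tau$ is integral. Together with the definition of
$U(\n)$, this gives $\tau\in\n^{-1}$. At each ramified real place $-4\le\tau\le0$. Taking the
norm to $\mathbb Q$, we see that $|\tau|\gg|\n|^{-1}$ at the split place.

If $\gamma$ is hyperbolic with translation length $\ell$, then $\tau=4\sinh^2\frac\ell2$. Thus
$\ell\gg T^{-\frac12}$, and $\gamma$ contributes nothing to \eqref{pre2} when $T$ is large. If
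$\gamma$ is elliptic with fixed point $\zeta_0$, then
\[
\sinh\tfrac12\rho(\zeta,\gamma\zeta)=\tfrac12|\tau|^{\frac12}\sinh\rho(\zeta,\zeta_0).
\]
So $k(\rho(\zeta,\gamma\zeta))$ vanishes outside a disc of area $O(|\n|T^{-2})$, and its
integral over $\HH$ is $O(|\n|)$.

Fix a bounded fundamental domain $\mathcal F_g$ for each $\Gamma_g$. The set of $\gamma$ in
\eqref{pre2} is a union of $O(|\n|^{\frac32})$ cosets of $\Gamma_g$. Each coset contains $O(1)$
elements that move some point of $\mathcal F_g$ by at most $1$. Hence
\begin{equation}\label{trace2}
\sum_g\ \sum_{\gamma\in G(F)^+\cap\,gU(\n)g^{-1}}
\int_{\mathcal F_g}k(\rho(\zeta,\gamma\zeta))\,\frac{dx\,dy}{y^2}
\ll T^2\,\mathbf 1_{\n=\square}+|\n|^{\frac52}.
\end{equation}
The first term comes from $\gamma=1$, which lies in $U(\n)$ only when $\n$ is a square.

Take $B$ from Lemma \ref{l4} with $Q=T^{\frac1{20}}$. Summing \eqref{first2} against
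$\alpha(\n)$ gives \eqref{lower}. Summing \eqref{pre2} against $\beta(\n)$, integrating over
$\mathcal X$ and using \eqref{trace2} gives \eqref{upper}. Then \eqref{holder} and
\eqref{moment} follow as before, and Proposition \ref{p5} with $\theta=\frac49$ gives
\eqref{cm}. \qed

\end{document}
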